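# Every graph on n vertices has an odd cover by ⌊n/2⌋ + 1 bicliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b_2(G)$ be the least number of complete bipartite graphs whose edge sets have symmetric difference $E(G)$. Buchanan, Clifton, Culver, Frankl, Nie, Ozeki, Rombach and Yin asked whether there is an $\varepsilon>0$ such that $b_2(G)<(1-\varepsilon)n$ for all large $n$-vertex graphs. They noted that no counterexample to $b_2(G)\le n/2+1$ was known. We prove that the maximum of $b_2(G)$ over $n$-vertex graphs is exactly $\lfloor n/2\rfloor+1$ for every $n\ge3$. We also determine $b_2(G)$ exactly for almost all graphs.

## 1. Introduction

A *biclique* is a complete bipartite graph. An *odd cover* of a graph $G$ is a family of bicliques on subsets of $V(G)$ that covers each edge an odd number of times and each non-edge an even number of times. The least size of an odd cover is denoted by $b_2(G)$. Babai and Frankl [1] asked for $b_2(K_n)$, as a parity analogue of the Graham–Pollak theorem. De Beaudrap [2] posed the problem for general graphs.

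Throughout, $n$ is the order of $G$, $r$ is the rank of its adjacency matrix over $\mathbb F_2$, and $c=n-r$ is the corank. The rank $r$ is always even.

### Previous results

Complete graphs are now understood. After work of Radhakrishnan, Sen and Vishwanathan [9], Buchanan et al. [3, 4], and Leader and Tan [8], the value of $b_2(K_n)$ was determined for all $n$ by Huang, Yang and Chen [7] in July 2026. Exact values are also known for bipartite graphs, unions of cycles and unions of odd cliques [3, 4].

For arbitrary graphs, the best bounds we know of are

$$r/2\le b_2(G)\le \min\{r,\ n-\alpha(G)\},$$

where $\alpha$ is the independence number [3, 4]. These leave a gap of a factor $2-o(1)$, both in the worst case and for a typical graph. The introduction of [4] asks whether $b_2(G)<(1-\varepsilon)n$ holds for some $\varepsilon>0$ and all large $n$. It adds: "we do not know of any counterexamples to the inequality $b_2(G)\le n/2+1$."

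### New results

Define

$$h(G)=\begin{cases} r/2 & \text{if more than half of the subsets of $V(G)$ induce an even number of edges,}\\ r/2+1&\text{otherwise.}\end{cases}$$

**Theorem 1.** *Every graph $G$ satisfies*

$$h(G)\ \le\ b_2(G)\ \le\ \frac r2+1+\Big\lfloor\frac{c+1}3\Big\rfloor\ \le\ \Big\lfloor \frac n2\Big\rfloor+1 .$$

*For every $n\ge 3$, the maximum of $b_2(G)$ over $n$-vertex graphs equals $\lfloor n/2\rfloor+1$.*

The upper bound is the new part, and its proof is an $O(n^3)$ algorithm. The lower bound combines known obstructions, credited in Section 2. Our second theorem shows that the lower bound is almost always exact.

**Theorem 2.** *The random graph $G=G(n,1/2)$ satisfies $b_2(G)=h(G)$ with probability tending to $1$.*

The equality does not hold for every graph. For example, $h(K_{10})=5$ and $b_2(K_{10})=6$, and $b_2(G)-r/2$ can be arbitrarily large [3].

Section 6 gives three consequences. One of them answers a further question of [4], on the disjoint union of a graph and its complement.

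### Method

We use the classical reduction of quadratic forms to normal form, which parallels the graph reduction that Higashitani and Ueyama [6, §3] used to classify stable categories of skew quadric hypersurfaces. Their *relative mutations* add the neighbourhood of one vertex to that of another, while one spare isolated vertex absorbs the resulting parity errors. They read these operations as congruences over $\mathbb F_2$ and reduce every graph to isolated edges and isolated vertices.

We carry out the classical reduction on the quadratic form of $G$, keeping track of which variables each step uses. Each step splits off a product of two linear forms, the analogue of an isolated edge, and one spare product absorbs all parity errors. These products need not be bicliques, because their two factors may share variables. The main new tool, Lemma 4, removes all shared variables at no cost when the decomposition is suitably triangular. Grouping vertices in pairs also appears in the constructions of [4, 9] for special graphs.

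## 2. Quadratic forms

All forms are homogeneous polynomials over $\mathbb F_2$ in variables $z_v$, $v\in V$. For a linear form $x$, let $x(v)$ be the coefficient of $z_v$, and let $\operatorname{supp}x=\{v:x(v)=1\}$. We often use the identity $x^2+y^2=(x+y)^2$.

Put $Q_G=\sum_{uv\in E(G)}z_uz_v$. Then $b_2(G)$ is the least $k$ for which there are linear forms $x_j,y_j$ with

$$Q_G=\sum_{j=1}^k x_jy_j,\qquad \operatorname{supp}x_j\cap\operatorname{supp}y_j=\emptyset\quad\text{for all } j.$$

The *polar matrix* $A$ of a quadratic form $P$ has zero diagonal, and for $u\ne v$ its $(u,v)$ entry is the coefficient of $z_uz_v$. Thus

$$P(a+b)=P(a)+P(b)+a^{\mathsf T}Ab.$$

Rank, corank, nonsingularity and orthogonality refer to $A$. The *sign* $\sigma(P)\in\{+1,0,-1\}$ is the sign of the integer $\sum_{a\in\mathbb F_2^V}(-1)^{P(a)}$. So $h(G)=r/2$ exactly when $\sigma(Q_G)=+1$.

By Dickson's classification [5], a form of rank $2m$ can be written in suitable coordinates as exactly one of

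$$\sum_{i=1}^m x_iy_i,\qquad \sum_{i=1}^m x_iy_i+e^2,\qquad \sum_{i=1}^m x_iy_i+x_m^2+y_m^2,$$

where $e$ is a further coordinate. The signs are $+1$, $0$ and $-1$ respectively. Hence forms on $V$ with the same corank and sign make up a single orbit of the general linear group.

**Lemma 3.** $b_2(G)\ge h(G)$.

*Proof.* Suppose $Q_G=\sum_{j=1}^kx_jy_j$. The rows of the polar matrix lie in the span of the coefficient vectors of the $x_j$ and $y_j$, so $r\le 2k$. If $r=2k$, these $2k$ forms are linearly independent. In that case $\sum_a(-1)^{Q_G(a)}=2^{n-k}>0$. ∎

The rank bound is from [3], and the case of sign $0$ is the "even core" obstruction of [4]. The character sum was used for complete graphs in [7].

### Schur complements

For $T\subseteq V$, let $P|_T$ be the form obtained by setting the variables outside $T$ to zero. Call $T$ *nonsingular for $P$* if $P|_T$ is nonsingular. In that case put $S=V\setminus T$ and $L=A[T,T]^{-1}A[T,S]$.

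The vectors orthogonal to $\mathbb F_2^T$ are exactly the vectors $(La,a)$ with $a\in\mathbb F_2^S$. Define a form on $S$ by $(P/T)(a)=P(La,a)$. The orthogonal decomposition gives

$$P(z)=P|_T(z_T+Lz_S)+(P/T)(z_S).\tag{1}$$

Consequently $P/T$ has the same corank as $P$, and $\sigma(P)=\sigma(P|_T)\,\sigma(P/T)$. If $T'\subseteq S$ is nonsingular for $P/T$, then applying (1) twice shows that $T\cup T'$ is nonsingular for $P$ and

$$P/(T\cup T')=(P/T)/T'.\tag{2}$$

## 3. Separating the factors

Call a sequence of linear forms $x_1,\dots,x_k$ *narrow* if each $x_j$ contains at most three variables that occur in none of $x_1,\dots,x_{j-1}$. We call these the *new* variables of $x_j$. A form may have no new variables, and the forms need not be linearly independent.

**Lemma 4.** *Suppose $Q_G=\sum_{j=1}^kx_jy_j$, where $x_1,\dots,x_k$ is narrow and the $y_j$ are arbitrary linear forms. Then $b_2(G)\le k$.*

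*Proof.* Let $D_j=\operatorname{supp}x_j\setminus\bigcup_{i<j}\operatorname{supp}x_i$. We keep these sets fixed throughout the proof. They are pairwise disjoint, each has size at most $3$, and

$$D_j\subseteq \operatorname{supp}x_j\subseteq D_1\cup\dots\cup D_j.\tag{3}$$

For $i<j$, each of the following operations preserves both (3) and the sum $\sum_l x_ly_l$:

$$\mathrm A_{ij}:\quad x_j\leftarrow x_j+x_i,\qquad y_i\leftarrow y_i+y_j;$$

$$\mathrm B_{ij}:\quad y_j\leftarrow y_j+x_i,\qquad y_i\leftarrow y_i+x_j.$$

By (3), adding $x_i$ to a form flips all its coefficients on $D_i$ and changes none on $D_l$ for $l>i$.

*Step 1.* For each $j=2,\dots,k$, run through $i=j-1,j-2,\dots,1$. Apply $\mathrm A_{ij}$ whenever $|\operatorname{supp}x_j\cap D_i|\ge2$. Since $|D_i|\le3$, the intersection then has size at most one, and later operations do not change it. At the end,

$$|\operatorname{supp}x_j\cap D_i|\le1\qquad\text{for all }i<j.$$

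The forms $x_j$ will not change again.

*Step 2.* For each $j=k,k-1,\dots,2$, run through $i=j-1,j-2,\dots,1$. If $\operatorname{supp}x_j\cap D_i=\{v\}$ and $y_j(v)=1$, apply $\mathrm B_{ij}$. This makes $y_j(v)=0$.

Later operations with the same $j$ do not change $y_j$ on $D_i$. Operations with smaller second index do not change $y_j$ at all. So at the end,

$$x_j(v)y_j(v)=0\qquad\text{whenever }v\in D_i\text{ and }i<j.\tag{4}$$

*Step 3.* Let $v\in D_j$. The coefficient of $z_v^2$ in $Q_G$ is zero, so

$$\sum_{l=1}^k x_l(v)y_l(v)=0.$$

The terms with $l<j$ vanish by (3), and those with $l>j$ vanish by (4). Hence $x_j(v)y_j(v)=0$ as well.

Together with (3) and (4), this shows that $x_j$ and $y_j$ have disjoint supports for every $j$. The nonzero products therefore form an odd cover of $G$. ∎

## 4. Proof of Theorem 1

The next lemma is the reduction to normal form, with control of supports. We write each split-off product $pq$ as $(p+q)q+q^2$, so that both eliminated variables appear in the first factor. The leftover squares then add up to a single square.

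**Lemma 5.** *Let $T$ be nonsingular for $P$, with $|T|=2m$, and let $S=V\setminus T$. There are an ordering $v_1,w_1,\dots,v_m,w_m$ of $T$ and linear forms $x_j,y_j,\ell$ such that*

$$P=\sum_{j=1}^m x_jy_j+\ell^2+(P/T)(z_S)$$

*and the following hold.*

1. *For each $j$, we have $\{v_j,w_j\}\subseteq\operatorname{supp}x_j\subseteq S\cup\{v_1,w_1,\dots,v_j,w_j\}$.*
2. *The forms $x_j,y_j$ $(1\le j\le m)$ and $z_v$ $(v\in S)$ are a basis of the space of linear forms.*
3. *The form $\ell$ lies in the span of the $x_j$ and $y_j$.*

*Proof.* First suppose $S=\emptyset$. We use induction on $m$, the case $m=0$ being trivial.

For $m\ge1$, the form $P$ contains a monomial $z_vz_w$ with $v\ne w$. Write

$$P=z_vz_w+z_va+z_wb+P_1+\lambda^2,$$

where the linear forms $a,b$ and the quadratic form $P_1$ involve neither $z_v$ nor $z_w$, and $\lambda$ is a linear combination of $z_v,z_w$. Put $p=z_v+b$, $q=z_w+a$ and $P'=P_1+ab$. Then

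$$P=pq+P'+\lambda^2=(p+q)q+P'+(q+\lambda)^2.$$

Since $\operatorname{rank}P\le2+\operatorname{rank}P'$, the form $P'$ is nonsingular on $T\setminus\{v,w\}$. By induction, $P'=\sum_{j<m}x_jy_j+\ell'^2$ with property 1. Set

$$v_m=v,\quad w_m=w,\quad x_m=p+q,\quad y_m=q,\quad \ell=\ell'+q+\lambda.$$

This gives the identity and property 1. The form $\sum_j x_jy_j$ has the same polar matrix as $P$, so it has rank $2m$. Its $2m$ factors are therefore a basis, which gives properties 2 and 3.

For general $S$, apply this case to $P|_T$, substitute $z_T+Lz_S$ for $z_T$, and use (1). The substitution does not change the coefficients of any linear form on $T$, so all three properties follow. ∎

*Proof of Theorem 1.* The lower bound is Lemma 3.

A symmetric matrix of rank $r$ has a nonsingular principal $r\times r$ submatrix. So we can choose $T$ nonsingular for $Q_G$ with $|T|=r$. Then $S=V\setminus T$ has size $c$. The form $Q_G/T$ has rank zero, so it is the square of a linear form. By Lemma 5,

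$$Q_G=\sum_{j=1}^{r/2}x_jy_j+f^2$$

for some linear form $f$, where the $x_j$ satisfy property 1.

Let $g=\lfloor(c+1)/3\rfloor$. Since $3g\ge c-1$, there are subsets $S_1,\dots,S_g$ of $S$, each of size at most three, that cover all but at most one element of $S$. Put $\xi_i=\sum_{v\in S_i}z_v$ and write

$$Q_G=\sum_{i=1}^g\xi_i\cdot0+\sum_{j=1}^{r/2}x_jy_j+f\cdot f.$$

The sequence $\xi_1,\dots,\xi_g,x_1,\dots,x_{r/2},f$ is narrow. Indeed, the new variables of $x_j$ are $z_{v_j}$, $z_{w_j}$ and possibly the one uncovered variable of $S$, while $f$ has at most one new variable. Lemma 4 now gives

$$b_2(G)\le g+r/2+1.$$

The last inequality of the theorem holds because $r$ is even and $\lfloor(c+1)/3\rfloor\le\lfloor c/2\rfloor$ for all $c\ge0$.

It remains to prove sharpness. The sum $\sum_a(-1)^{Q_G(a)}$ is multiplicative over components, and it equals $2$, $0$ and $-4$ for $K_2$, $K_3$ and $K_4$ respectively. For odd $n\ge3$, the disjoint union of $K_3$ and $(n-3)/2$ edges has rank $n-1$ and sign $0$. For even $n\ge4$, the disjoint union of $K_4$ and $(n-4)/2$ edges has rank $n$ and sign $-1$. In both cases $h(G)=\lfloor n/2\rfloor+1$. ∎

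The construction consists of Gaussian elimination followed by $O(n^2)$ additions of linear forms, so it takes $O(n^3)$ operations over $\mathbb F_2$.

**Example.** For $K_4$, Lemma 5 gives

$$Q_{K_4}=(z_1+z_2)z_2+(z_3+z_4)(z_1+z_2+z_4)+(z_2+z_4)^2.$$

The operations $\mathrm B_{23}$ and $\mathrm B_{13}$ turn this into the optimal odd cover

$$Q_{K_4}=(z_1+z_2)z_4+(z_3+z_4)z_1+(z_2+z_4)(z_1+z_3).$$

## 5. Proof of Theorem 2

The construction above can be wasteful in two ways. It uses the dummy products $\xi_i\cdot 0$, and it uses the square $f^2$ even when the sign is $+1$. We describe a small configuration that removes both losses, and then show that a random graph contains it.

### 5.1 Absorbers

For $c\ge0$ put $d=c+2$, and take $3d$ variables $\alpha_i,\beta_i,\gamma_i$ $(1\le i\le d)$. Write $\xi_i=\alpha_i+\beta_i+\gamma_i$, $s=\gamma_1$ and $t=\gamma_2$. Define

$$F_{c,+1}=\sum_{i=1}^d\xi_i\beta_i+s^2+st,\qquad F_{c,-1}=F_{c,+1}+t^2,\qquad F_{c,0}=F_{c,+1}+\gamma_3^2,$$

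the last only for $c\ge1$. The forms $\xi_i,\beta_i,\gamma_i$ are a basis. Hence $F_{c,\sigma}$ has rank $2d+2$, corank $c$ and sign $\sigma$.

A set $S\subseteq V$ is an *absorber* for $P$ if $V\setminus S$ is nonsingular for $P$ and $P/(V\setminus S)$ equals some $F_{c,\sigma}$ after renaming the variables.

**Lemma 6.** *If $Q_G$ has an absorber, then $b_2(G)=h(G)$.*

*Proof.* Let $S$ be an absorber, and apply Lemma 5 with $T=V\setminus S$. This gives

$$Q_G=\sum_{j=1}^mx_jy_j+\ell^2+\sum_{i=1}^d\xi_i\beta_i+s^2+st+\delta t^2+e^2,$$

where $\delta\in\mathbb F_2$, $e\in\{0,\gamma_3\}$, and $r/2=m+d+1$.

Write $\ell=\sum_j(a_jx_j+b_jy_j)$ with $a_j,b_j\in\mathbb F_2$, and put

$$x_j'=x_j+b_jt,\qquad y'_j=y_j+a_jt,\qquad u=\ell+s,\qquad f=\Big(\delta+\sum_ja_jb_j\Big)t+e.$$

Then

$$\sum_j x_j'y_j'=\sum_j x_jy_j+t\ell+\Big(\sum_j a_jb_j\Big)t^2,\qquad u(u+t)=\ell^2+s^2+t\ell+st.$$

Therefore

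$$Q_G=\sum_{i=1}^d\xi_i\beta_i+\sum_{j=1}^mx_j'y_j'+u(u+t)+f^2.\tag{5}$$

The sequence $\xi_1,\dots,\xi_d,x_1',\dots,x_m',u,f$ is narrow. Each $\xi_i$ has three variables, and together they use all of $S$. Each $x_j'$ then has two new variables, and $u$ and $f$ have none. By Lemma 4, $b_2(G)\le r/2$ if $f=0$, and $b_2(G)\le r/2+1$ in any case.

By Lemma 3, it remains to show that $\sigma(Q_G)\ne+1$ when $f\neq0$. By property 2 of Lemma 5, the forms

$$\xi_i,\ \beta_i,\ x_j',\ y_j',\ u,\ t,\ \gamma_3,\dots,\gamma_d$$

are a basis. If $e=\gamma_3$, then $f$ is linearly independent of all the other factors in (5), so the sign is $0$. If $e=0$ and $f\ne0$, then $f=t$. The last two terms of (5) are then $u^2+ut+t^2$, so the sign is $-1$. ∎

### 5.2 Random quadratic forms

We use three standard facts. Let $A$ be a uniformly random symmetric $N\times N$ matrix over $\mathbb F_2$ with zero diagonal.

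**(a)** For $z\ne0$, the vector $Az$ is uniform on the hyperplane $\{y:y^{\mathsf T}z=0\}$. So $\mathbb E|\ker A|=1+(2^N-1)2^{1-N}<3$, and

$$\Pr(\operatorname{corank}A>C)\le3\cdot2^{-C}.$$

**(b)** For even $N$, the matrix $A$ is nonsingular with probability $\prod_{i=1}^{N/2}(1-2^{1-2i})\ge1/3$. Indeed, the first row must be nonzero, and after one pair of indices is eliminated the remaining matrix is again uniform.

**(c)** Among the $2^N$ forms with a given nonsingular polar matrix, the proportion with sign $+1$ is $\frac12+2^{-N/2-1}$. To see this, use a symplectic basis to choose one such form $P_0$ of sign $+1$. As functions, the $2^N$ forms are $z\mapsto P_0(z+a)+P_0(a)$ for $a\in\mathbb F_2^N$, and their signs are $(-1)^{P_0(a)}$.

**Lemma 7.** *A uniformly random quadratic form $P$ in $N$ variables, with square terms allowed, has an absorber with probability tending to $1$ as $N\to\infty$.*

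*Proof.* Call the pair (corank, sign) the *type* of a form. By (a), it is enough to prove the statement conditioned on each fixed possible type $(c,\sigma)$, as $N\to\infty$ with $N\equiv c\pmod2$. Put $d=c+2$.

For an ordered set $S$ of $3d$ variables, let $E_S$ be the event that $P|_{V\setminus S}$ is nonsingular with sign $+1$ and that $P/(V\setminus S)=F_{c,\sigma}$ in the given order.

Since $N-3d$ is even, the first condition has probability at least $1/6$ by (b) and (c). Now fix the coefficients of all monomials that involve a variable outside $S$. Then $P/(V\setminus S)$ is $P|_S$ plus a fixed form, so it is uniform. Hence

$$\Pr(E_S)\ge\rho:=\tfrac16\cdot2^{-\binom{3d+1}2}.$$

By (1), the event $E_S$ forces $P$ to have type $(c,\sigma)$. So the same lower bound holds after conditioning on that type.

Under this conditioning, $P$ is uniform on one orbit of the general linear group. We may therefore generate $P$ as follows. Fix a form $P_0$ of this type on an $N$-dimensional space $W$, and express it in a uniformly random ordered basis $(z_v)_{v\in V}$ of $W^*$.

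In this model, $E_S$ depends only on the functionals $(z_v)_{v\in S}$. If $K$ is their common kernel, the event says that:

- these functionals are linearly independent;
- $P_0|_K$ is nonsingular with sign $+1$; and
- $P_0=F_{c,\sigma}\big((z_v)_{v\in S}\big)$ on $K^\perp$.

Fix $M$, and take disjoint ordered sets $S_1,\dots,S_M$ of size $3d$. The corresponding $3dM$ functionals are uniform among linearly independent tuples. Their joint distribution is therefore within total variation distance $2^{3dM-N}$ of that of independent uniform functionals. It follows that

$$\limsup_{N\to\infty}\ \Pr\big(\text{no }E_{S_i}\text{ holds}\ \big|\ \text{type }(c,\sigma)\big)\le(1-\rho)^M.$$

Since $\rho>0$ depends only on $c$, letting $M\to\infty$ completes the proof. ∎

### 5.3 From graphs to uniform forms

The form $Q_G$ has no square terms, so Lemma 7 does not apply to it directly. We first eliminate a large set of vertices, which makes the square coefficients nearly uniform.

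*Proof of Theorem 2.* Expose the vertices $1,2,\dots,n$ in order. Let $c_i$ be the corank of $G[\{1,\dots,i\}]$.

If the neighbourhood vector of the next vertex lies in the column space of the current adjacency matrix, then $c_{i+1}=c_i+1$. Otherwise $c_{i+1}=c_i-1$. Thus, while $c_i>0$, the corank decreases with conditional probability $1-2^{-c_i}\ge1/2$.

Let $\tau$ be the first $i\ge n/3$ with $c_i=0$, and put $\tau=\infty$ if there is none. By (a), $c_{\lceil n/3\rceil}$ is bounded in probability. Until it reaches zero, the corank is dominated by a simple symmetric random walk. That walk is recurrent, so $\Pr(\tau\le n/2)\to1$.

Condition on a value $\tau\le n/2$ and on $G[T]$, where $T=\{1,\dots,\tau\}$. All other edges remain independent and uniform. Put $R=V\setminus T$ and $P=Q_G/T$, and let $A$ be the adjacency matrix of $G$.

For $v\in R$, let $g_v=A[T,T]^{-1}A[T,v]$. These vectors are independent and uniform in $\mathbb F_2^T$. Writing $e_v$ for the unit vector at $v$, the coefficient of $z_v^2$ in $P$ is

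$$Q_G(g_v+e_v)=Q_{G[T]}(g_v)+g_v^{\mathsf T}A[T,T]\,g_v=Q_{G[T]}(g_v).$$

Since $Q_{G[T]}$ is nonsingular, these coefficients are independent bits, each equal to zero with probability $\frac12\pm2^{-\tau/2-1}$.

Moreover, $P$ is the sum of $Q_{G[R]}$ and a form determined by the edges that meet $T$. So the other coefficients of $P$ are uniform and independent, both of each other and of the square coefficients. Hence $P$ is within total variation distance $n2^{-n/6}$ of a uniformly random quadratic form on $R$.

Since $|R|\ge n/2$, Lemma 7 shows that $P$ has an absorber with probability $1-o(1)$, uniformly in the conditioning. By (2), an absorber for $P$ is also an absorber for $Q_G$. Lemma 6 completes the proof. ∎

## 6. Consequences

First, a positive proportion of all graphs attain the maximum in Theorem 1. Let $\kappa=\prod_{i\ge1}(1-2^{1-2i})=0.419\ldots$

**Corollary 8.** *The proportion of labelled $n$-vertex graphs with $b_2(G)=\lfloor n/2\rfloor+1$ tends to $\kappa/2$ along even $n$ and to $3\kappa/2$ along odd $n$.*

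*Proof.* By Theorem 2, it suffices to count the graphs with $c\le1$ and $\sigma(Q_G)\ne+1$.

For even $n$, fact (b) gives $\Pr(c_n=0)\to\kappa$. For odd $n$, the transition rule in Section 5.3 gives $\Pr(c_n=1)=2\Pr(c_{n+1}=0)\to2\kappa$.

Consider a uniform form with a given polar matrix of fixed corank $c$. It vanishes on the kernel of that matrix with probability $2^{-c}$, and otherwise it has sign $0$. Applying (c) to the quotient by the kernel, each of the signs $\pm1$ has probability $2^{-c-1}+o(1)$.

In Section 5.3, the form $P$ is asymptotically uniform and has the same corank as $Q_G$. Also $\sigma(Q_G)=\sigma(Q_{G[T]})\,\sigma(P)$, where the first factor is $\pm1$ and is fixed by the conditioning. The two limits are therefore $\frac12\cdot\kappa$ and $\frac34\cdot2\kappa$. ∎

Question 3 of [4] asks, among other things, whether $b_2(G+\overline G)\le n$ for every $n$-vertex graph $G$. Here $G+\overline G$ is the disjoint union of $G$ and its complement. The answer is no, but the inequality fails by at most one.

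**Corollary 9.** *Every $n$-vertex graph satisfies $b_2(G+\overline G)\le n+1$. Equality holds when $G$ is a path on $n\equiv10\pmod{24}$ vertices.*

*Proof.* The upper bound is Theorem 1.

For equality we use a classical criterion: if the integer adjacency matrix of a graph $H$ has determinant $\equiv\pm3\pmod 8$, then $\sigma(Q_H)=-1$. To see this, note that over the $2$-adic integers the matrix is congruent to a direct sum of blocks $\left(\begin{smallmatrix}2a&1\\1&2b\end{smallmatrix}\right)$, and that congruence preserves the determinant modulo $8$. Such a block has determinant $4ab-1$. It contributes the form $ax^2+xy+by^2$, whose sign is $-1$ exactly when $ab$ is odd.

Let $A$ be the integer adjacency matrix of the path. Since $n$ is even, $\det A=\pm1$. The determinants $\Delta_n=\det(I+A)$ satisfy $\Delta_n=\Delta_{n-1}-\Delta_{n-2}$ with $\Delta_0=\Delta_1=1$. Hence $\Delta_n=-1$ for $n\equiv4\pmod6$.

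The indicator vector $x$ of $\{1,4,7,\dots,n\}$ satisfies $(I+A)x=\mathbf 1$. With $J$ the all-ones matrix, the matrix determinant lemma gives

$$\det(J-I-A)=\Delta_n\Big(1-\frac{n+2}3\Big)=\frac{n-1}3\equiv3\pmod8.$$

So $G+\overline G$ has rank $2n$ and sign $-1$. Lemma 3 gives $b_2(G+\overline G)\ge n+1$. ∎

Finally, a *two-graph* is a $3$-uniform hypergraph in which every four vertices span an even number of edges. Leader and Tan [8] proved the following bound for the complete $3$-graph. The passage from graphs to $3$-graphs is the one used in [7].

**Corollary 10.** *Every two-graph on $n$ vertices is the symmetric difference of at most $\lceil n/2\rceil$ complete $3$-partite $3$-graphs.*

*Proof.* Fix a vertex $v$, and let $G$ be its link, regarded as a graph in which $v$ is isolated. By the parity condition, a triple belongs to the two-graph exactly when it spans an odd number of edges of $G$.

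By Theorem 1 applied to $G-v$, the graph $G$ has an odd cover by at most $\lfloor (n-1)/2\rfloor+1=\lceil n/2\rceil$ bicliques $(X_i,Y_i)$. A triple spans an odd number of edges of $(X_i,Y_i)$ exactly when it meets each of $X_i$, $Y_i$ and $V\setminus(X_i\cup Y_i)$. Summing over $i$ modulo $2$ gives the result. ∎
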